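\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PR}{P_{\R}}
\newcommand{\PC}{P_{\C}}
\newcommand{\wt}{\widetilde}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\eps}{\varepsilon}

\title{Caustics of Lagrangian homotopy spheres with arbitrary Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Lagrangian homotopy sphere is always Hamiltonian isotopic to one whose tangencies with a given Lagrangian distribution have corank at most two. Folds and pleats suffice exactly when the stable Gauss map has finite order in $\pi_n(U/O)$, and in all other cases corank two cannot be avoided. This extends a theorem of \'Alvarez-Gavela and Darrow from stably trivial distributions to all distributions, and answers their question on corank one representatives of $\pi_n(U_n/O_n)$. For a closed Lagrangian of any topology we give necessary and sufficient conditions, in terms of the stable Gauss map alone, for simplification to folds, to folds and pleats, and to any given corank.
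\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Throughout, $L$ is a closed connected Lagrangian submanifold of dimension $n\geq 2$ in a symplectic manifold $(M,\omega)$, and $\gamma\subset TM$ is a Lagrangian distribution. The \emph{corank} at $x\in L$ is $\dim(T_xL\cap\gamma_x)$. We say that the tangencies of $L$ \emph{can be simplified} to a given kind if some Hamiltonian isotopy takes $L$ to a Lagrangian all of whose tangencies with $\gamma$ are of that kind. The h-principles of Entov \cite{En99} and \'Alvarez-Gavela \cite{AG18} turn simplification to corank one into a problem of homotopy theory. \'Alvarez-Gavela and Darrow \cite{AD21} proved that the tangencies of a homotopy sphere can be simplified to folds if and only if $\gamma|_L$ is stably trivial.

Here we treat all distributions. Let $\Lambda_m=U_m/O_m$ be the Lagrangian Grassmannian of $\C^m$, based at $i\R^m$, and let $\Lambda=U/O$ be the union of the $\Lambda_m$ under $P\mapsto P\oplus i\R$. A compatible almost complex structure identifies $TM|_L$ with $TL\otimes\C$.

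\begin{definition}
Choose a Euclidean bundle $E$ and an isometry $TL\oplus E\simeq L\times\R^m$. The \emph{stable Gauss map} is $g_\gamma=\gamma|_L\oplus iE:L\to\Lambda_m\subset\Lambda$. When $L$ is an oriented homotopy sphere we write $[\gamma]\in\pi_n\Lambda$ for its class.
\end{definition}

Stable triviality in the sense of \cite{AD21} means that $g_\gamma$ is null-homotopic. Folds and pleats are the two simplest tangencies of corank one; see Definition \ref{def:pleat}.

\begin{theorem}\label{thm:spheres}
Let $L\subset M$ be a Lagrangian homotopy sphere and $\gamma$ any Lagrangian distribution.
\begin{enumerate}
\item The tangencies of $L$ can be simplified to have corank at most $2$.
\item If $[\gamma]$ has finite order, they can be simplified to folds and pleats.
\item If $[\gamma]$ has infinite order, every Lagrangian Hamiltonian isotopic to $L$ has a tangency of corank at least $2$.
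\end{enumerate}
\end{theorem}

\begin{remark}
Combining this with \cite{AD21} gives the optimal simplification in every case.
\begin{center}
\begin{tabular}{c|c|c|c}
$n \bmod 8$ & $\pi_n\Lambda$ & $[\gamma]=0$ & $[\gamma]\neq0$\\\hline
$0,4,6,7$ & $0$ & folds & does not occur\\
$2,3$ & $\Z/2$ & folds & folds and pleats\\
$1,5$ & $\Z$ & folds & corank $2$
\end{tabular}
\end{center}
Every class in $\pi_n\Lambda$ occurs for some $\gamma$ on $T^*S^n$, since $\pi_n\Lambda_n\to\pi_n\Lambda$ is onto. For comparison, general position alone only bounds the corank by roughly $\sqrt{2n}$.
\end{remark}

The proof has a geometric half and a homotopical half. The geometric half does not need $L$ to be a sphere. For $r\geq1$ let $F_r\subset\Lambda$ be the open set of planes $P\subset\C^m$ with $\dim(P\cap\R^m)\leq r$.

\begin{theorem}\label{thm:general}
Let $L$ be any closed connected Lagrangian. Its tangencies can be simplified
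\begin{enumerate}
\item to folds if and only if $g_\gamma$ is homotopic to a map into the circle $\Lambda_1\subset\Lambda$;
\item to folds and pleats if and only if $g_\gamma$ is homotopic to a map into $F_1$;
\item to corank at most $r$, where $r\geq1$, if and only if $g_\gamma$ is homotopic to a map into $F_r$.
\end{enumerate}
\end{theorem}

Part (1) extends the main theorem of \cite{AD21} to all closed manifolds, and our proof uses the homotopical computation of that article. Part (3) requires an h-principle for corank at most $r$. For $r=1$ this is in \cite{AG18}, and we deduce the general case from the main theorem there. Remark \ref{rem:integrable} specifies the form in which we quote \cite{AG18}.

\subsection{The corank of homotopy classes}

The homotopical half of the proof is the following.

\begin{theorem}\label{thm:homotopy}
Let $n\geq2$. The image of $\pi_nF_1\to\pi_n\Lambda$ is the torsion subgroup, and $\pi_nF_2\to\pi_n\Lambda$ is onto.
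\end{theorem}

Question 1.5 of \cite{AD21} asks whether every element of $\pi_n\Lambda_n$ has a representative of corank at most one. Such representatives are given there for the stably trivial elements and for generators of $\pi_2\Lambda_2$ and $\pi_3\Lambda_3$; the case $n=5$ is singled out as unknown. The answer depends on $n$ modulo $4$.

\begin{corollary}\label{cor:question}
Let $n\geq2$. Every element of $\pi_n\Lambda_n$ has a representative of corank at most $2$. It has one of corank at most $1$ if and only if it is stably trivial or $n\not\equiv1 \bmod 4$.
\end{corollary}

The closest earlier results in homotopy theory are the following. Toda \cite{T59} showed that $\Sigma\C P^\infty\to SU$ is onto on homotopy groups, and his elements settle the dimensions $n\equiv5\bmod 8$. The theorems of Kahn--Priddy \cite{KP72}, Segal \cite{S73} and Becker \cite{Be74} show that much of the homotopy of $BO$ and $BU$ comes from the \emph{stable} homotopy of $\R P^\infty$, $\C P^\infty$ and $BO_2$. Our problem allows only one suspension. We construct a periodic family of elements of order two in $\pi_{8k}\Sigma\R P^\infty$, modeled on the stable families of Adams \cite{A66}. It accounts for all three remaining dimensions $8k+1$, $8k+2$ and $8k+3$. We do not determine which singularities of corank two are needed.

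\subsection{Applications}

Theorem \ref{thm:general} characterizes the exact Lagrangians in a cotangent bundle that admit a generating function: they are the ones with zero Maslov class whose tangencies can be simplified to folds. Together with Theorem \ref{thm:homotopy}, it also bounds the corank of nearby Lagrangians for a class of bases which includes connected sums of products of two spheres.

\subsection{Structure of the article}

Section \ref{sec:formal} proves Theorem \ref{thm:general} and reduces Theorem \ref{thm:spheres} to Theorem \ref{thm:homotopy}. Section \ref{sec:compute} proves Theorem \ref{thm:homotopy}, granting the periodic family, which is constructed in Section \ref{sec:family}. Section \ref{sec:app} contains the applications.

\section{Formal tangencies}\label{sec:formal}

\subsection{Tangencies of corank one}

Suppose that the corank is at most one and that the tangency locus $Z\subset L$ is transversely cut out. Then $\ell=TL\cap\gamma$ is a line field along the hypersurface $Z$. Let $Z'\subset Z$ be the locus where $\ell\subset TZ$.

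\begin{definition}\label{def:pleat}
The points of $Z\setminus Z'$ are \emph{folds}. A point of $Z'$ is a \emph{pleat} if near it $Z'$ is transversely cut out in $Z$ and $\ell$ is transverse to $Z'$ inside $Z$.
\end{definition}

We use two forms of the h-principle for the simplification of caustics.

\begin{theorem}[\cite{AG18}, extending \cite{En99}]\label{thm:AG}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f:N\to M$ be a proper Lagrangian embedding. Suppose that $df(TN)$ is homotopic, through Lagrangian plane fields along $f$ and relative to the complement of a compact set, to a field transverse to $\gamma$. Then a compactly supported Hamiltonian isotopy takes $f$ to an embedding with only fold tangencies.
\item[(b)] If $\gamma|_L$ is homotopic to a distribution whose tangencies with $L$ are folds (respectively folds and pleats), then the tangencies of $L$ with $\gamma$ can be simplified to folds (respectively folds and pleats).
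\end{enumerate}
\end{theorem}

Part (a) is the main theorem of \cite{AG18}. Part (b) is a case of the h-principle for the prescription of singularities in the same article, which realizes the corank one singularities of the homotopic distribution up to additional double folds.

\begin{remark}\label{rem:integrable}
The article \cite{AG18} is written for $\gamma$ tangent to a Lagrangian foliation. Its h-principle is invoked for arbitrary distributions in \cite{AGEN19} and \cite{AD21}, and we do the same. The fold case of (b) is stated in that generality in \cite[Theorem 2.4]{AD21}. Our own arguments never use integrability. A reader who prefers to rely only on the printed statements should take $\gamma$ integrable near $L$ wherever we produce an isotopy to pleats or to bounded corank.
\end{remark}

\subsection{The h-principle for bounded corank}

\begin{theorem}\label{thm:hp}
Let $r\geq1$. If $\gamma|_L$ is homotopic to a distribution of corank at most $r$, then the tangencies of $L$ can be simplified to have corank at most $r$.
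\end{theorem}

We approximate the formal solution outside a union of small sets, and apply Theorem \ref{thm:AG}(a) near those sets. The approximation is a variant of holonomic approximation \cite{EM01}, done with corrugations so as to keep a bound on second derivatives.

\subsubsection{Corrugations}

Fix a distance function on $L$. Call $X\subset L$ \emph{$\delta$-scattered} if it is a finite disjoint union of compact \emph{pieces} of diameter less than $\delta$. Small closed neighborhoods of such an $X$ are again $\delta$-scattered. So is $X\cup X'$, whenever $X'$ is $\delta'$-scattered and $\delta'$ is small enough in terms of $X$. Indeed, each piece of $X'$ then meets at most one piece of $X$, and we merge the two.

\begin{lemma}\label{lem:corrugation}
There is a constant $C=C(n)$ with the following property. Given a Riemannian metric on $L$, a smooth field $B$ of quadratic forms and $\eps,\delta>0$, there are a function $h$ and a $\delta$-scattered set $X$ such that
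\[ |dh|<\eps \ \text{ and }\ |\nabla^2h|\leq C\max|B|+\eps \ \text{ on } L,\qquad |\nabla^2h-B|<\eps\ \text{ on } L\setminus X. \]
\end{lemma}

\begin{proof}
Take a partition of unity subordinate to finitely many $2$-bi-Lipschitz charts. In each chart use the functions $x_p$ and $x_p+x_q$ to write $B$ as a finite sum $\sum a_j\,d\phi_j^2$. Here each $a_j$ has compact support in a chart, and $\sum|a_j||d\phi_j|^2\leq C'(n)|B|$ pointwise. We treat the terms one after another with rapidly decreasing $\delta$, and add the resulting functions. It thus suffices to treat a single term $a\,d\phi^2$, with the pointwise bound $|\nabla^2h|\leq C''(n)|a||d\phi|^2+\eps$.

Choose a partition of unity $\chi_1,\dots,\chi_{2^n}$ in the chart such that each $\chi_l$ is supported in a union of disjoint cubes of diameter less than $\delta$. Products of one-dimensional partitions with two members will do. Fix, depending only on $n$, disjoint closed arcs $I_l\subset\R/\Z$ and smooth functions $\psi_l$ on $\R/\Z$ with $\psi_l''=1$ outside $I_l$. For large $R$ put
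\[ h=R^{-2}a\sum_l\chi_l\,\psi_l(R\phi),\qquad X=\bigcup_l\ \operatorname{supp}(a\chi_l)\cap\{R\phi\in I_l\}. \]
Then $dh=O(1/R)$ and $\nabla^2h=a\sum_l\chi_l\psi_l''(R\phi)\,d\phi^2+O(1/R)$. The leading term is bounded as required, and equals $a\,d\phi^2$ outside $X$. The $2^n$ sets making up $X$ are disjoint and $\delta$-scattered, so $X$ is $\delta$-scattered.
\end{proof}

\subsubsection{Approximation outside a scattered set}

Let $d$ denote the largest principal angle between Lagrangian planes. The planes at distance less than $\pi/2$ from $P$ are the graphs $\Gamma(B)$ of quadratic forms $B$ on $P$, and $d(P,\Gamma(B))=\arctan|B|$. In particular, balls of radius less than $\pi/2$ carry a convex structure.

Fix a unitary connection on $TM$ which preserves $\gamma$. Let $f:L\to M$ be a Lagrangian embedding which is $C^0$-close to the inclusion. Define a plane field $G(f)$ along $L$ by transporting $df(T_xL)$ from $f(x)$ to $x$ along the short geodesic. The corank of $f$ is $\dim(G(f)\cap\gamma)$.

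\begin{lemma}\label{lem:step}
Let $B$ be a field of quadratic forms on $G(f)$ and let $\eps,\delta>0$. There are an arbitrarily $C^0$-small Hamiltonian isotopy $f_\tau$ of $f$ and a $\delta$-scattered set $X$ such that for all $\tau\in[0,1]$
\[ d(G(f_\tau),G(f))\leq C\max|B|+\eps\ \text{ on }L,\qquad d(G(f_\tau),\Gamma(\tau B))<\eps\ \text{ on }L\setminus X. \]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:corrugation} to the metric induced by $f$, with a much smaller $\eps$. Let $f_\tau$ be the graph of $\tau\,dh$ in a Weinstein neighborhood whose fibres are orthogonal to $f(L)$. Its tangent plane is the graph of $\tau\nabla^2h$ for the Levi-Civita splitting of $T(T^*L)$. Hence $d(G(f_\tau),\Gamma(\tau\nabla^2h))\to0$ uniformly as $\max|dh|\to0$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $G_t$ be a homotopy of Lagrangian plane fields along $L$ with $G_0=TL$, and let $\eps,\delta>0$. There are a $C^0$-small Hamiltonian isotopy $f_t$ of the inclusion and a $\delta$-scattered set $X$ with $d(G(f_t),G_t)<\eps$ on $L\setminus X$ for all $t\in[0,1]$.
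\end{lemma}

\begin{proof}
Assume $\eps<1$. Subdivide $[0,1]$ at times $t_j$ so that $G_t$ varies by less than $\eps/10$ on each subinterval. Suppose that $f_t$ has been built for $t\leq t_j$, with exceptional set $X_j$, and that $d(G(f_{t_j}),G_{t_j})<\eps/10$ off $X_j$. Off $X_j$ we then have $G_{t_{j+1}}=\Gamma(B)$ for a form $B$ on $G(f_{t_j})$ with $\arctan|B|<\eps/5$. Cut $B$ off inside a $\delta$-scattered neighborhood $X_j^+$ of $X_j$.

Apply Lemma \ref{lem:step} with error $\eps/10$, and with exceptional set $X'$ so fine that $X_{j+1}=X_j^+\cup X'$ is $\delta$-scattered. This extends $f_t$ over $[t_j,t_{j+1}]$. Off $X_{j+1}$ the distance to $G_t$ stays below $\eps/2$, and is below $\eps/10$ at $t=t_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hp}]
Write the given homotopy as $u_t\gamma$, with $u_t$ unitary and $u_0=1$, and put $G_t=u_t^{-1}TL$. Choose $\eps_0<\pi/2$ so that all planes in the $\eps_0$-ball $\mathcal B$ around $G_1$ meet $\gamma$ in dimension at most $r$. Choose $\eps>0$ with $C\tan(2\eps)+2\eps<\eps_0$.

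\emph{Step 1.} Planes transverse to $\gamma$ are dense. So there is $\delta>0$ such that near each set of diameter less than $\delta$ some plane field is transverse to $\gamma$ and $\eps$-close to $G_1$. Take $f_t$ and $X$ from Lemma \ref{lem:approx}. Interpolating near each piece of $X$ gives a field $G'$ on $L$ which is $\eps$-close to $G_1$ and transverse to $\gamma$ on the closure of a neighborhood $U$ of $X$.

\emph{Step 2.} Off $X$ we have $G'=\Gamma(B)$ for a form $B$ on $G(f_1)$ with $|B|\leq\tan2\eps$. Cut $B$ off inside a compact neighborhood $X^+\subset U$ of $X$. Apply Lemma \ref{lem:step} with very small $\eps'<\eps$ and $\delta'$. We obtain an isotopy $f'_\tau$ of $f_1$, ending at $f'$, and a $\delta'$-scattered set $X'$, such that:
\begin{enumerate}
\item[(i)] off $X$, all the fields $G(f'_\tau)$ lie in $\mathcal B$;
\item[(ii)] on $U\setminus(X^+\cup X')$, the segment in $\mathcal B$ from $G(f')$ to $G'$ consists of planes transverse to $\gamma$.
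\end{enumerate}
Since $\delta'$ is small, the union of $X^+$ with the pieces of $X'$ that meet it is a compact subset of $U$. It is disjoint from the other pieces. Enclose it in the interior of a compact smooth domain $N\subset U$ which avoids those other pieces. Then (ii) holds on a collar of $\partial N$, and by (i) the corank of $f'$ is at most $r$ outside $\operatorname{int}N$.

\emph{Step 3.} Over $N$, join $G(f')$ to $G'$ by following in turn $G(f'_{1-\tau})$, $G(f_{1-t})$, $G_t$ and the segment from $G_1$ to $G'$. Over the collar the paths $G(f_t)$ and $G_t$ are $\eps$-close and start at the same field. So there the whole path is homotopic, relative to its endpoints, to a path in $\mathcal B$, and hence to the segment in (ii). Using this homotopy, make the path equal to that segment over a smaller collar. Within the smaller collar, stop the path at a time which decreases from $1$ to $0$ and is $0$ near $\partial N$.

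The result is a homotopy of $G(f')|_N$, fixed near $\partial N$, to a field transverse to $\gamma$. Transport it back to $f'(N)$ and apply Theorem \ref{thm:AG}(a) to $f'|_{\operatorname{int}N}$ in the manifold $M\setminus f'(L\setminus\operatorname{int}N)$. This leaves only folds in $N$ and does not move the rest of the Lagrangian.
\end{proof}

\subsection{Reduction to homotopy theory}

For a Euclidean bundle $T\to L$, a \emph{$T$-field} is a Lagrangian subbundle of $T\otimes\C$. Its corank is the dimension of its intersection with $T$. Distributions along $L$ are $TL$-fields, and maps to $\Lambda_m$ are $\R^m$-fields.

\subsubsection{Normal forms in corank one}

Let $Z\subset L$ be a closed co-oriented hypersurface and $\ell\subset T|_Z$ a line subbundle. Choose a tubular neighborhood $Z\times[0,1]$ with $Z=Z\times\{1/2\}$, and extend $\ell$ over it. Let $\gamma(Z,\ell)$ be the field which equals
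\[ ie^{\pi it}\ell\oplus i\ell^\perp \]
at $(x,t)$, and $iT$ outside the tube. Its tangency locus is $Z$, transversely cut out, with kernel $\ell$.

\begin{lemma}\label{lem:normal}
Every $T$-field of corank at most one is homotopic to some $\gamma(Z,\ell)$. For a $TL$-field with only folds, $\ell$ can be taken trivial.
\end{lemma}

\begin{proof}
By the spectral theorem, a Lagrangian plane has a unique expression $\bigoplus ie^{\pi it_j}V_j$, with $T_x=\bigoplus V_j$ orthogonal and distinct $t_j\in\R/\Z$. Its corank is the multiplicity of $1/2$. Perturb the field, if necessary, so that its tangency locus $Z$ is transversely cut out. Let $I$ be a short closed arc around $1/2$. The points where some $t_j$ lies in $I$ form a tubular neighborhood of $Z$, on which that $t_j$ is simple and is a normal coordinate. Now apply to the $t_j$ a homotopy of $\R/\Z$ which stretches $I$ over the circle and collapses its complement to $0$. For folds, the kernel is isomorphic to the normal bundle of $Z$, which is trivial.
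\end{proof}

\begin{lemma}\label{lem:pleats}
Let $Z$ be a closed co-oriented hypersurface. Every line bundle $\ell\to Z$ is isomorphic to a subbundle $\ell'\subset TL|_Z$ such that $\gamma(Z,\ell')$ has only folds and pleats. If $\ell$ is trivial, pleats can be avoided. The stable Gauss map of $\gamma(Z,\ell')$ depends, up to homotopy, only on $Z$ and the isomorphism class of $\ell'$.
\end{lemma}

\begin{proof}
Take a section $s$ of $\ell$ transverse to zero, nowhere zero if $\ell$ is trivial. The normal bundle in $Z$ of $Z'=s^{-1}(0)$ is $\ell|_{Z'}$. So there is a bundle map $\xi:\ell\to TZ$ which along $Z'$ is an isomorphism onto a complement of $TZ'$. Let $\ell'$ be the image of the injection $u\mapsto\xi(u)+\langle s,u\rangle\partial_t$. It is tangent to $Z$ exactly along $Z'$, this tangency is transversely cut out, and $\ell'$ is transverse to $Z'$. The last assertion holds because any two embeddings of $\ell$ in $Z\times\R^m$ are homotopic for large $m$.
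\end{proof}

\subsubsection{Destabilization}

\begin{lemma}\label{lem:reduce}
Suppose $\operatorname{rank}T\geq n$. Every $(T\oplus\R)$-field of corank at most $r$ is homotopic to $\gamma'\oplus i\R$ for a $T$-field $\gamma'$ of corank at most $r$.
\end{lemma}

\begin{proof}
Let $v$ span the summand $\R$. The Lagrangian planes containing $v$ form a submanifold of codimension $\operatorname{rank}T+1>n$. A small perturbation avoids them and keeps the bound on the corank. Apply the symplectic maps $v\mapsto v/s$, $iv\mapsto s\,iv$, extended by the identity of $T\otimes\C$. As $s\to\infty$, a plane $P\not\ni v$ converges, locally uniformly in $P$, to $\bar P\oplus i\R$. Here $\bar P=(P\cap v^\omega)/\R v$ is the symplectic reduction. Projection along $v$ identifies $P\cap(T\oplus\R)$ with $\bar P\cap T$.
\end{proof}

We recall \cite[Theorem 2.11]{AD21}: each element of $\ker(\pi_n\Lambda_n\to\pi_n\Lambda_{n+1})$ is represented by a field on $\R^n$ which has only folds and equals $i\R^n$ outside a compact set. Recall also that the pair $(\Lambda_{m+1},\Lambda_m)$ is $m$-connected, so that this kernel is also the kernel of $\pi_n\Lambda_n\to\pi_n\Lambda$.

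\begin{lemma}\label{lem:insert}
Let $\gamma_0,\gamma_1$ be $TL$-fields with homotopic stable Gauss maps, and suppose $\gamma_1=iTL$ on a disk $D$. Then $\gamma_0$ is homotopic to a field which equals $\gamma_1$ outside $D$ and has only folds in $D$.
\end{lemma}

\begin{proof}
Enlarge $E$ so that the homotopy lies in $\Lambda_m$. Adding $iTL$ and trivializing $E\oplus TL$, we get a homotopy from $\gamma_0\oplus i\R^m$ to $\gamma_1\oplus i\R^m$. The manifold $L\setminus\operatorname{int}D$ retracts to a complex of dimension at most $n-1$, and $(\Lambda_{n+m},\Lambda_n)$ is $n$-connected. So over $L\setminus\operatorname{int}D$ the homotopy can be compressed, relative to its ends, to a homotopy of $TL$-fields. Its restriction to $\partial(D\times[0,1])$ is then a sphere in $\Lambda_n$ which bounds in $\Lambda_{n+m}$. Hence $\gamma_0$ is homotopic to a field that equals $\gamma_1$ outside $D$ and represents an element of $\ker(\pi_n\Lambda_n\to\pi_n\Lambda)$ on $D$. Represent that element by folds.
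\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
A Hamiltonian isotopy $\varphi_t$ gives a homotopy $\varphi_t^*\gamma$ along $L$. Its end has the same tangencies with $L$ as $\gamma$ has with $\varphi_1(L)$. Stabilization preserves corank, so the conditions in (2) and (3) are necessary. The condition in (1) is necessary by Lemma \ref{lem:normal}, since the stable Gauss map of $\gamma(Z,\ell)$ deforms into $\Lambda_1$ when $\ell$ is trivial.

Suppose that $g_\gamma$ deforms into $F_1$. By Lemma \ref{lem:normal} it is homotopic to an $\R^m$-field $\gamma(Z,\ell)$. If it deforms into $\Lambda_1$, we may take $Z$ to be a regular level set and $\ell$ constant. Lemma \ref{lem:pleats} gives a $TL$-field with the same stable Gauss map and with only folds and pleats, or only folds in the second case. Lemma \ref{lem:insert} and Theorem \ref{thm:AG}(b) now prove (1) and (2).

Suppose that $g_\gamma$ deforms into $F_r$. Adding $iTL$ as in the last proof, we find that $\gamma|_L\oplus i\R^m$ is homotopic to a field of corank at most $r$. Repeated use of Lemma \ref{lem:reduce} gives a $TL$-field $\gamma_1$ of corank at most $r$ with the same stable Gauss map as $\gamma$. After a perturbation $\gamma_1$ is transverse to $L$ somewhere, and we deform it there, through transverse planes, to equal $iTL$ on a disk. Lemma \ref{lem:insert} and Theorem \ref{thm:hp} finish the proof.
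\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres} and Corollary \ref{cor:question}, assuming Theorem \ref{thm:homotopy}]
Since $\Lambda$ is a connected H-space and $F_r$ is connected, a map $S^n\to\Lambda$ deforms into $F_r$ exactly when its class comes from $\pi_nF_r$. So Theorem \ref{thm:spheres} follows from Theorems \ref{thm:general} and \ref{thm:homotopy}.

For the corollary, let $\alpha\in\pi_n\Lambda_n$ have stabilization coming from $\pi_nF_r$. By Lemma \ref{lem:reduce} some element of $\pi_n(F_r\cap\Lambda_n)$ has the same stabilization. The difference is represented by folds, so $\alpha$ also comes from $\pi_n(F_r\cap\Lambda_n)$. The converse is clear. Finally, $\pi_n\Lambda$ is infinite cyclic for $n\equiv1\bmod4$ and finite otherwise.
\end{proof}

\section{Homotopical computation}\label{sec:compute}

\subsection{Homotopical background}

Write $\PR=\R P^\infty$ and $\PC=\C P^\infty$, with tautological line bundles $\lambda_\R$ and $\lambda_\C$. Let $c:\PR\to\PC$ classify $\lambda_\R\otimes\C$. Put $y=\lambda_\C-1\in\wt K(\PC)$ and $x=c^*y\in\wt K(\PR)$, and let $\beta$ generate $\wt K(S^2)$. The symbol $\Sigma$ denotes reduced suspension. We regard a map $\phi:\Sigma A\to\Sigma A'$ also as a stable map $A\to A'$, so that $\phi^*$ takes classes on $A'$ to classes on $A$.

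\subsubsection{The Bott map}

A rank $r$ bundle $V\subset A\times\R^\infty$ defines a map
\[ b(V):A\to\Omega F_r,\qquad b(V)(a)(t)=ie^{\pi it}V_a\oplus iV_a^\perp,\quad t\in[0,1], \]
whose free homotopy class depends only on the isomorphism class of $V$. By Bott periodicity \cite{B59}, this construction induces an equivalence $\Z\times BO\simeq\Omega\Lambda$, and $\Lambda$ represents $KO^1$. Thus $[\Sigma A,\Lambda]=\wt{KO}(A)$. We use two standard facts.
\begin{itemize}
\item If $\alpha$ generates $\pi_{8k+1}\Lambda$, then $\alpha\eta$ and $\alpha\eta^2$ generate the next two groups. Here $\eta$ is the Hopf map.
\item Realification $\wt K(S^{4j})\to\wt{KO}(S^{4j})$ is an isomorphism for odd $j$, and takes a generator to twice a generator for even $j$.
\end{itemize}

Let $\rho_1:\Sigma\PR\to F_1$ be adjoint to $b(\lambda_\R)b(\R)^{-1}$, and let $\rho_2:\Sigma\PC\to F_2$ be adjoint to $b(\lambda_\C)b(\R^2)^{-1}$. As maps to $\Lambda$, they represent $\lambda_\R-1$ and the realification of $y$. The next relation is how corank two allows us to divide by $2$.

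\begin{lemma}\label{lem:double}
For every $\phi:\Sigma A\to\Sigma\PR$ we have $\rho_2\circ\Sigma c\circ\phi=2(\rho_1\circ\phi)$ in the group $[\Sigma A,F_2]$.
\end{lemma}

\begin{proof}
Direct sum, with interleaved coordinates, is a based map $F_1\times F_1\to F_2$. On each factor it is homotopic to the inclusion, because isometric embeddings $\R^\infty\to\R^\infty$ are homotopic to the identity through such embeddings. Hence $\psi\oplus\psi'=\psi+\psi'$ in $[\Sigma A,F_2]$ for all $\psi,\psi':\Sigma A\to F_1$. Also $b(V\oplus V')=b(V)\oplus b(V')$, and $c^*\lambda_\C=\lambda_\R\oplus\lambda_\R$ as a real bundle. So $\rho_2\circ\Sigma c\simeq\rho_1\oplus\rho_1$. Composing with $\phi$ gives $\rho_1\phi\oplus\rho_1\phi=2(\rho_1\phi)$.
\end{proof}

\subsubsection{Hopf constructions}

Let $G$ be $S^1$, $\PR$ or $\PC$, with its H-space multiplication $m$. The element $\Sigma m-\Sigma\mathrm{pr}_1-\Sigma\mathrm{pr}_2$ of $[\Sigma(G\times G),\Sigma G]$ is trivial on $\Sigma(G\vee G)$. So it comes from a unique class $\mu:\Sigma G\wedge G\to\Sigma G$. Define $\mu_j:\Sigma G^{\wedge j}\to\Sigma G$ by $\mu_1=1$ and $\mu_{j+1}=\mu\circ(\mu_j\wedge1)$. These maps are natural for H-maps, in particular for $c$ and for the inclusion $S^1\subset\PR$. As $m$ classifies the tensor product of line bundles,
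\begin{equation}\label{eq:hopf}
\mu^*y=y\otimes y,\qquad \mu^*x=x\otimes x.
\end{equation}
Let $\Delta_j:\PR\to\PR^{\wedge j}$ be the reduced diagonal. Since $\lambda_\R\otimes\lambda_\R$ is trivial, $\mu\circ\Sigma\Delta_2=-2$. By induction,
\begin{equation}\label{eq:diag}
\mu_j\circ\Delta_j=(-2)^{j-1}\quad\text{as stable self-maps of }\PR.
\end{equation}

\subsubsection{Moore spaces and the $e$-invariant}

Let $Y_k=S^{8k-1}\cup_2e^{8k}$ for $k\geq1$, with inclusion $\iota:S^{8k-1}\to Y_k$ and collapse map $q:Y_k\to S^{8k}$. We use the same letters for their suspensions. Twice the identity of $\Sigma Y_k$ is $\iota\eta q$. Both $\wt K(Y_k)$ and $\wt{KO}(Y_k)$ are $\Z/2$, generated by the pullback of a generator on $S^{8k}$.

Suppose that $W$ has trivial reduced rational homology. Then the Bockstein $\wt K^{-1}(W;\Q/\Z)\to\wt K(W)$ is an isomorphism. Given $\xi\in\wt K(W)$ and a stable map $\alpha:S^{2j-1}\to W$, pull back the preimage of $\xi$ by $\alpha$ to obtain
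\[ e(\xi,\alpha)\in\wt K^{-1}(S^{2j-1};\Q/\Z)=\Q/\Z. \]
This version of Adams' invariant \cite{A66} is biadditive and satisfies $e(f^*\xi,\alpha)=e(\xi,f\alpha)$. It is unchanged on replacing $(\xi,\alpha)$ by $(\beta\otimes\xi,\Sigma^2\alpha)$. The map $\iota$ is injective on $\wt K^{-1}(\,\cdot\,;\Q/\Z)$, so
\begin{equation}\label{eq:moore}
\text{for }\xi\in\wt K(Y_k),\qquad e(\xi,\iota)=\tfrac12\iff\xi\neq0.
\end{equation}

\subsection{A periodic family}

The following is proved in Section \ref{sec:family}.

\begin{proposition}\label{prop:family}
For every $k\geq1$ there is $z_k\in\pi_{8k}\Sigma\PR$ with
\[ 2z_k=0,\qquad e(x,z_k)=\tfrac12,\qquad \Sigma c\circ z_k=0\in\pi_{8k}\Sigma\PC. \]
\end{proposition}

Given such a $z_k$, the first property lets us extend it to $\bar z_k:\Sigma Y_k\to\Sigma\PR$. By the second property and \eqref{eq:moore}, and then by the third,
\begin{equation}\label{eq:ext}
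\bar z_k^*x=q^*\beta^{4k}\neq0,\qquad \Sigma c\circ\bar z_k=w_k\circ q\quad\text{for some }w_k\in\pi_{8k+1}\Sigma\PC.
\end{equation}
Since $q^*w_k^*y=\bar z_k^*x\neq0$, the class $w_k^*y$ is an odd multiple of $\beta^{4k}$.

\subsection{Proof of Theorem \ref{thm:homotopy}}

\subsubsection{The obstruction to corank one}

By Lemma \ref{lem:normal}, a map $S^n\to F_1$ factors, up to homotopy in $\Lambda$, through $(\PR\times[0,1])/(\PR\times\{0,1\})$. This space has no rational homology in degree $n\geq2$. The rational Hurewicz map of the H-space $\Lambda$ is injective. Hence the image of $\pi_nF_1$ in $\pi_n\Lambda$ is torsion.

\subsubsection{The case $n\equiv2,3\bmod8$}

The restriction of $\rho_1$ to $\Sigma\R P^1=S^2$ represents the M\"obius class, which generates $\pi_2\Lambda$. Its composite with $\eta$ generates $\pi_3\Lambda$.

Let $k\geq1$. The class of $\rho_1\bar z_k$ in $\wt{KO}(Y_k)$ has complexification $\bar z_k^*x\neq0$. So it equals $\alpha\circ q$, for a generator $\alpha$ of $\pi_{8k+1}\Lambda$. Since $2\eta=0$, there is $\wt\eta:S^{8k+2}\to\Sigma Y_k$ with $q\wt\eta=\eta$. The maps $\rho_1\bar z_k\wt\eta$ and $\rho_1\bar z_k\wt\eta\eta$ take values in $F_1$, and represent the generators $\alpha\eta$ and $\alpha\eta^2$.

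\subsubsection{The case $n\equiv5\bmod8$}

Following Toda \cite{T59}, restrict $\mu_j$ to the bottom cell $S^{2j+1}\subset\Sigma\PC^{\wedge j}$. By \eqref{eq:hopf} this restriction pulls $y$ back to $\pm\beta^j$. Its composite with $\rho_2$ is an element of $\pi_{2j+1}F_2$ representing the realification of $\pm\beta^j$. For $2j+1\equiv5\bmod8$ this is a generator. For $2j+1\equiv1\bmod8$ it is twice a generator.

\subsubsection{The case $n=8k+1$, $k\geq1$}

It remains to realize one odd multiple of the generator. By \eqref{eq:ext} and Lemma \ref{lem:double}, in $[\Sigma Y_k,F_2]$ we have
\[ \rho_2w_k\circ q=\rho_2\circ\Sigma c\circ\bar z_k=2(\rho_1\bar z_k)=\rho_1\bar z_k\circ\iota\eta q=\rho_1z_k\eta\circ q. \]
The sequence $\pi_nF_2\xrightarrow{2}\pi_nF_2\xrightarrow{q^*}[\Sigma Y_k,F_2]$ is exact. Therefore
\[ \rho_2w_k-\rho_1z_k\eta=2\theta\qquad\text{for some }\theta\in\pi_nF_2. \]
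Map this equation to $\pi_n\Lambda\simeq\Z$. The torsion element $\rho_1z_k\eta$ goes to zero. The element $\rho_2w_k$ goes to the realification of an odd multiple of $\beta^{4k}$, which is twice an odd number. So $\theta$ goes to an odd number.

In all other dimensions $\pi_n\Lambda=0$, and the proof is complete. \qed

\section{Construction of the periodic family}\label{sec:family}

We use the Freudenthal theorem in this form: if a space is $s$-connected, then its homotopy groups are stable in degrees at most $2s$.

\subsection{The first element}

Let $W=\PR^{\wedge4}$, with bottom cell $\kappa:S^4\to W$. The space $\Sigma W$ is $4$-connected, so $\pi_8\Sigma W=\pi_7^sW$.

\begin{lemma}\label{lem:AHSS}
The subgroup $2\,\pi_7^sW$ lies in the image of $\kappa_*:\pi_7^sS^4\to\pi_7^sW$.
\end{lemma}

\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequence $E^2_{p,j}=\wt H_p(W;\pi_j^s)$. By the K\"unneth theorem $E^2_{7,0}$ is killed by $2$. So it suffices to show that $E^3_{5,2}=E^3_{6,1}=0$. The differential $d_2$ from the row $j=1$ is dual to $\Sq^2$. From the row $j=0$ it is reduction mod $2$ followed by the dual of $\Sq^2$.

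We have $\wt H^*(W;\Z/2)=u\cdot(\Z/2)[t_1,\dots,t_4]$ with $u=t_1t_2t_3t_4$. Moreover $\Sq^ju=us_j$, where $s_j$ is the $j$-th elementary symmetric polynomial. In degree $5$,
\[ \Sq^2(ut_a)=u(s_2t_a+s_1t_a^2). \]
These four classes are independent, since only the $a$-th contains $ut_a^3$. Thus $\Sq^2$ is injective on $H^5$, and $E^3_{5,2}=0$.

The reductions of integral classes in $H_8$ include the image of the dual of $\Sq^1$. So the image of $d_2$ in $E^2_{6,1}$ contains the image of the dual of $\Sq^1\Sq^2=\Sq^3$. To get $E^3_{6,1}=0$ it is therefore enough to show that the kernel of $\Sq^3$ on $H^6$ lies in $\Sq^2H^4$. For a quadratic polynomial $p=\sum_a p_at_a^2+\sum_{a<b}p_{ab}t_at_b$ we have
\[ \Sq^3(up)=u\,(s_3p+s_2\Sq^1p+s_1p^2). \]
Suppose that this vanishes. The coefficient of $ut_a^5$ is $p_a$, so all $p_a$ are zero. For distinct $a,b,b'$ the coefficient of $ut_a^3t_bt_{b'}$ is then $p_{ab}+p_{ab'}$, with indices read as unordered pairs. So all the $p_{ab}$ are equal. Hence $up$ is $0$ or $us_2=\Sq^2u$.
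\end{proof}

Since $\R P^7$ is parallelizable, the Pontryagin--Thom construction gives a stable map $\sigma:S^7\to\R P^7\subset\PR$ of degree one on the top cell of $\R P^7$. Let $v\in\pi_8\Sigma W$ correspond to $\Delta_4\sigma\in\pi_7^sW$, and define
\[ z_1=\mu_4\circ v\in\pi_8\Sigma\PR. \]
By \eqref{eq:diag}, the stable class of $z_1$ is $\zeta=-8\sigma\in\pi_7^s\PR$.

\begin{proof}[Proof of Proposition \ref{prop:family} for $k=1$]
By Lemma \ref{lem:AHSS}, $2v=\Sigma\kappa\circ\alpha$ for some $\alpha\in\pi_8S^5$. Naturality for $S^1\subset\PR$ shows that $\mu_4\circ\Sigma\kappa$ factors as
\[ S^5\xrightarrow{\ \mu_3\wedge1\ }S^3\xrightarrow{\ \mu\ }S^2\subset\Sigma\PR. \]
Every composite $S^8\to S^5\to S^3$ is null. Indeed, in Toda's notation $\pi_5S^3$ is generated by $\eta_3\eta_4$, the $2$-component of $\pi_8S^5$ is generated by $\nu_5$, and $\pi_8S^3=\Z/2$. By \cite[(5.9) and Lemma 5.7]{T62},
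\[ \eta_3\eta_4\nu_5=\Sigma(\eta_2\nu')\circ\eta_7=0. \]
Hence $2z_1=0$.

Naturality for $c$ shows that $\Sigma c\circ z_1$ factors through $\Sigma\PC^{\wedge4}$. That space is $8$-connected, so $\Sigma c\circ z_1=0$.

Finally, $\wt K(\R P^{2j})$ is cyclic of order $2^j$, generated by $x$ \cite{A62}. So $8x$ is nonzero on $\R P^8$ and zero on $\R P^6$. On $\R P^8$ it is therefore pulled back from the nonzero class on $\R P^8/\R P^6=Y_1$. The map $\sigma$ projects to $\iota$ in this quotient. By \eqref{eq:moore}, $e(x,z_1)=-e(8x,\sigma)=\frac12$.
\end{proof}

\subsection{The inductive step}

By the case $k=1$, the stable class $\zeta$ satisfies $2\zeta=0$, $c\zeta=0$ and $e(x,\zeta)=\frac12$. Since it is divisible by $2$, also $\eta\zeta=0$. We use $\zeta$ in the way that $8$ times the generator of $\pi_7^s$ is used in Adams' periodicity map \cite{A66}.

\begin{proof}[Proof of Proposition \ref{prop:family} for all $k$]
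Suppose that $z_k$ has been constructed, and take $\bar z_k$ and $w_k$ as in \eqref{eq:ext}. Since $2\zeta=0$, there is a stable class
\[ \wt\zeta\in\pi^s_{8k+7}(Y_k\wedge\PR)\qquad\text{with}\qquad(q\wedge1)\wt\zeta=\Sigma^{8k}\zeta. \]
It satisfies $2\wt\zeta=(\iota\eta q\wedge1)\wt\zeta=0$, because $\eta\zeta=0$.

The spaces $\Sigma Y_k\wedge\PR$ and $S^{8k+1}\wedge\PC$ are $8k$-connected, and $8k+8\leq16k$. So their homotopy groups in degree $8k+8$ are stable. In particular we may regard $\wt\zeta$ as an element of $\pi_{8k+8}(\Sigma Y_k\wedge\PR)$, still with $2\wt\zeta=0$. Define
\[ z_{k+1}=\mu\circ(\bar z_k\wedge1)\circ\wt\zeta\in\pi_{8k+8}\Sigma\PR. \]
Then $2z_{k+1}=0$. By \eqref{eq:hopf} and \eqref{eq:ext},
\[ e(x,z_{k+1})=e(q^*\beta^{4k}\otimes x,\wt\zeta)=e(\beta^{4k}\otimes x,\Sigma^{8k}\zeta)=\tfrac12. \]
By naturality of $\mu$ and \eqref{eq:ext},
\[ \Sigma c\circ z_{k+1}=\mu\circ(w_k\wedge1)\circ(q\wedge c)\circ\wt\zeta. \]
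The element $(q\wedge c)\circ\wt\zeta$ lies in the stable group $\pi_{8k+8}(S^{8k+1}\wedge\PC)$, where it equals $c\zeta=0$. This completes the induction.
\end{proof}

\section{Applications}\label{sec:app}

In this section $Q$ is a closed connected manifold of dimension $n\geq2$, and $\gamma$ is the vertical distribution of $T^*Q$, which is integrable.

\subsection{Generating functions}

Giroux and Latour proved that a closed exact Lagrangian immersion into $T^*Q$ admits a generating function, with no condition at infinity, if and only if its stable Gauss map is null-homotopic; see \cite{La91} and \cite[Section 2]{ACGK20}.

\begin{corollary}
A closed connected exact Lagrangian immersion $L\to T^*Q$ which is an embedding admits a generating function if and only if its Maslov class vanishes and its tangencies can be simplified to folds.
\end{corollary}

\begin{proof}
The Maslov class of a map $L\to\Lambda_1$ determines its homotopy class. So $g_\gamma$ is null-homotopic exactly when it deforms into $\Lambda_1$ and has zero Maslov class. Apply Theorem \ref{thm:general}(1).
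\end{proof}

That folds and a vanishing Maslov class force $g_\gamma$ to be trivial was known; see for instance \cite{AIS26}. The contribution here is the converse.

\subsection{Nearby Lagrangians}

Let $L\subset T^*Q$ be a closed exact embedded Lagrangian. Its Maslov class vanishes and the projection $L\to Q$ is a homotopy equivalence \cite{Ab12,K13}. Moreover $g_\gamma$ vanishes on all homotopy groups \cite{ACGK20}.

\begin{corollary}
The tangencies of $L$ can be simplified to folds if and only if $g_\gamma$ is null-homotopic. Suppose that $Q$ has the homotopy type of a wedge of spheres with one $n$-cell attached. Then they can always be simplified to corank at most $2$. They can be simplified to folds and pleats if $n\not\equiv1\bmod4$, and to folds if $n\equiv0,4,6,7\bmod8$.
\end{corollary}

\begin{proof}
The first assertion follows as in the previous proof. For the others, $L$ has the homotopy type of $Q$, and $g_\gamma$ is null-homotopic on the wedge of spheres. So it factors up to homotopy through $S^n$. Apply Theorems \ref{thm:homotopy} and \ref{thm:general}.
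\end{proof}

\end{document}
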